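\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\TFl}{\operatorname{TFl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tnn}{\textsl{tnn}}
\newcommand{\fd}{\mathbf{d}}
\newcommand{\fM}{\mathbf{M}}
\newcommand{\fL}{\mathbf{L}}
\newcommand{\fvm}{\boldsymbol{\mu}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
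\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Bruhat polytopes and totally non-negative tropical flags of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study total non-negativity for tropical flag varieties of type A with no restriction on the rank.
We characterize Bruhat polytopes, and hence Bruhat subdivisions, by two counting conditions on the decorated permutations of successive constituents.
It follows that every matroid stratum of the totally non-negative flag variety has a unique maximal cell and is contractible.
In contrast, we prove that membership in the tropicalization of the totally non-negative flag variety is NP-hard, already for two constituents with full support.
So unless $\mathrm{NP}=\mathrm{coNP}$, no family of efficiently checkable conditions on the Pl\"ucker coordinates describes it.
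\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A flag of rank $\fd=(d_1<\dots<d_s)$ in $\RR^n$ is \emph{totally non-negative} (or $\tnn$) in the sense of Lusztig \cite{Lus} if and only if it can be refined to a complete flag with non-negative Pl\"ucker coordinates \cite{BK,Bor}.
When $\fd$ has gaps, this is stronger than asking the flag itself to have non-negative coordinates \cite{BK}.
The difficulty is that the subspaces filling the gaps do not appear in the Pl\"ucker embedding.

The polytopes of the flag matroids of $\tnn$ flags are the \emph{Bruhat polytopes} \cite{KW,TW}.
This gives two notions of total non-negativity for a valuated flag matroid $\fvm$:
\begin{enumerate}[(a)]
\item $\fvm$ lies in the tropicalization $\TFl^{\tnn}(\fd,n)$ of the $\tnn$ flag variety.
\item $\fvm$ induces a \emph{Bruhat subdivision}, that is, all of its cells are Bruhat polytopes.
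\end{enumerate}
The first implies the second.
They agree, and are described by the positive tropical Pl\"ucker and incidence relations, for Grassmannians \cite{AHLS,SW}, complete flags \cite{Bor,JLLO} and all consecutive ranks \cite{BEW}.

Olarte \cite{Ola} found that the two notions differ in the \emph{hollow} rank $(1,n-1)$, and characterized both there.
In terms of $\lambda_i=\fvm(i)+\fvm([n]\setminus i)$, condition (a) says that $\lambda_i\ge\min(\lambda_{i-1},\lambda_{i+1})$ for all $i$, where $\lambda_0=\lambda_{n+1}=\infty$.
Condition (b) says the same for those $i$ where $\lambda_i$ is minimal.
He conjectured that these inequalities, imposed on each Pl\"ucker and incidence relation, characterize (a) and (b) in every rank \cite[Conjecture 1.5]{Ola}.

The goal of this paper is to decide, for arbitrary rank, whether (a) and (b) can be described by checkable conditions of any kind.
The two answers turn out to be opposite.

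We begin with (b).
The decorated permutation of a positroid is a set of \emph{strands} $s\to e$, each of them \emph{forward} or \emph{backward} (see Section~\ref{sec:strands}).
The \emph{span} of a strand is the interval between $s$ and $e$.

\begin{definition}
Let $M$ and $N$ be positroids with $M$ a quotient of $N$.
A forward strand of $M$ is \emph{short} if $M$ and $N$ have the same rank on every proper subinterval of its span.
A backward strand of $N$ is \emph{short} if the same holds for $M^*$ and $N^*$.
The other forward strands of $M$ and backward strands of $N$ are \emph{long}.
\end{definition}

\begin{theorem}\label{thm:bruhat}
The polytope of a flag matroid $(M_1,\dots,M_s)$ of arbitrary rank is a Bruhat polytope if and only if the constituents are positroids and each pair $(M,N)=(M_p,M_{p+1})$ satisfies the following:
\begin{enumerate}[1.]
\item Every element is the start of a short strand and the end of a short strand.
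\item Every interval $q$ meets the spans of at least $r_M(q)$ short backward strands and of at least $r_{N^*}(q)$ short forward strands.
\end{enumerate}
\end{theorem}

Applied to each cell, this characterizes Bruhat subdivisions in all ranks.
In hollow rank it recovers Olarte's description (Example~\ref{ex:hollow}).
In rank $(2,4)$ it already contains conditions that his inequalities do not see (Example~\ref{ex:24}).

For non-consecutive rank, several cells of the $\tnn$ flag variety can have the same flag matroid \cite{BK,TW}.
Our proof describes all of these cells and constructs a distinguished one.

\begin{theorem}\label{thm:cell}
Among the cells of $\Fl^{\tnn}(\fd,\RR^n)$ with a given flag matroid, one contains all the others in its closure.
Consequently every non-empty matroid stratum of $\Fl^{\tnn}(\fd,\RR^n)$ is contractible.
\end{theorem}

We now turn to (a).
We specify a valuated flag matroid by a matrix over $\QQ(t)$ that realizes it, so that each of its Pl\"ucker coordinates can be computed in polynomial time.

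\begin{theorem}\label{thm:hard}
Given a flag of rank $(m,2m)$ in $\QQ(t)^{4m}$ with positive Pl\"ucker coordinates, it is NP-hard to decide whether its valuated flag matroid lies in $\TFl^{\tnn}(m,2m;4m)$.
\end{theorem}

By a \emph{certificate} we mean a string of polynomial length that can be checked in polynomial time.
A violated inequality of the kind proposed in \cite{Ola} is a certificate.
So is a violated member of any other polynomial-time recognizable family of inequalities, each in polynomially many Pl\"ucker coordinates.

\begin{corollary}\label{cor:cert}
For flags over $\QQ(t)$ with positive Pl\"ucker coordinates, the failure of (b) always has a certificate.
Unless $\mathrm{NP}=\mathrm{coNP}$, this is false for (a).
\end{corollary}

The closest earlier results to Theorem~\ref{thm:bruhat} are the hollow case \cite{Ola} and the case of adjacent ranks \cite{BEW}, for which see also \cite{RY}.
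Quotients of lattice path matroids are treated in \cite{BKn}.
Two of our tools are known.
Lemma~\ref{lem:demazure} is the min-plus formula for the Demazure product \cite{Pfl}, and the basis in Lemma~\ref{lem:band} is the B-basis of Carnicer and Pe\~na \cite{CP}.
We do not study Pl\"ucker non-negativity, which is the subject of the third part of Olarte's conjecture.

After the notation and background in Sections~\ref{sec:notation} and~\ref{sec:background}, we prove Theorems~\ref{thm:bruhat} and~\ref{thm:cell} in Section~\ref{sec:bruhat}.
In Section~\ref{sec:division} we show that a division problem for Bruhat intervals is NP-hard.
Section~\ref{sec:valuated} embeds that problem in the tropical flag variety and ends with two questions.

\section{Notation}\label{sec:notation}

\begin{itemize}
\item $[n]=\{1,\dots,n\}$ and $(i,j]=\{i+1,\dots,j\}$. Intervals are never cyclic.
\item For a permutation $v$, we write $v[k]=\{v(1),\dots,v(k)\}$.
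\item $r_M$ is the rank function of a matroid $M$, and $M^*$ is its dual.
\item $I(M)$ and $J(M)$ are the smallest and largest bases of $M$ in the Gale order.
\item $U_M(j)=|I(M)\cap[j]|$ and $V_M(j)=|J(M)\cap[j]|$.
\item For $0\le i,j\le n$, we let $D_M(i,j)$ be the maximum of $|B\cap[j]|-|B\cap[i]|$ over the bases $B$ of $M$. For $i\le j$ this is $r_M((i,j])$, and always
\begin{equation}\label{eq:dual}
D_M(i,j)=D_{M^*}(j,i)+j-i .
\end{equation}
\item The \emph{flag of a matrix} is spanned by its initial rows. Its Pl\"ucker coordinates are the \emph{top minors}.
\item A matrix is $\tnn$ if all its minors are non-negative. \emph{Unipotent} means upper triangular with ones on the diagonal.
\end{itemize}

\section{Background}\label{sec:background}

\subsection{Positroids and strands}\label{sec:strands}
A positroid is the matroid of a real matrix with non-negative maximal minors.
It is determined by the function $D_M$ \cite{Oh}.

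Each element $s$ starts one strand $s\to e$.
A loop starts the forward strand $s\to s$, and a coloop starts the backward strand $s\to s$.
Otherwise $e$ is the first element in the cyclic order $s+1,s+2,\dots$ such that $s$ is in the closure of $\{s+1,\dots,e\}$.
This strand is forward if $s<e$ and backward if $s>e$.
We use the following standard facts \cite{KLS,Pos}.
\begin{itemize}
\item Each element ends exactly one strand.
\item The starts of the backward strands form $J(M)$, and their ends form $I(M)$.
\item An interval $q$ contains the spans of exactly $|q|-r_M(q)$ forward strands.
\item Duality reverses every strand and exchanges forward with backward.
\end{itemize}

If $M$ is a quotient of $N$, then $N^*$ is a quotient of $M^*$, and $r_N-r_M$ is non-negative and monotone under inclusion.
Moreover $I(M)\subseteq I(N)$ and $J(M)\subseteq J(N)$.

\subsection{Totally non-negative flags}
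Let $(M_0,\dots,M_n)$ be the flag matroid of a complete $\tnn$ flag.
Define permutations $u,v$ by $u[k]=I(M_k)$ and $v[k]=J(M_k)$.
Then $u\le v$ in the Bruhat order, which means that $|u[k]\cap[j]|\ge|v[k]\cap[j]|$ for all $j$ and $k$.
We need the following results.

\begin{enumerate}[(T1)]
\item For every $u\le v$, the $\tnn$ flags with these permutations form a non-empty cell $\cR_{u,v}$. It has an explicit parametrization and a constant flag matroid \cite{KW,MR}.
\item Put $d_0=0$ and $d_{s+1}=n$. The cells of $\Fl^{\tnn}(\fd,\RR^n)$ are the projections of those $\cR_{u,v}$ with $v$ increasing on each block $(d_p,d_{p+1}]$. If $u\le u'\le v$, then $\cR_{u',v}$ lies in the closure of $\cR_{u,v}$ \cite{Rie}. The closure of each cell is a closed ball whose interior is the cell \cite{GKL}.
\item Bruhat polytopes of rank $\fd$ are exactly the polytopes of flag matroids of $\tnn$ flags \cite{KW,TW}. The two conventions in use define the same class \cite[Theorem 1.1]{Ola}. Faces of Bruhat polytopes are Bruhat polytopes \cite{TW}.
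\item A \emph{bridge} $y_l(c)$, with $c>0$, is the matrix that adds $c$ times column $l$ to column $l+1$ when acting on the right. The $\tnn$ unipotent matrices are the products of bridges, and their flags are the $\tnn$ flags with $u=\id$. Those with all top minors positive are the products along any fixed reduced word of the longest permutation $w_0$. We call them \emph{totally positive}. All their minors are subtraction-free rational functions of the top minors \cite{BFZ,Lus}.
\end{enumerate}

\subsection{Valuated flag matroids}
Let $\KK$ be the field of generalized Puiseux series in $t$ with real coefficients.
It is real closed, so semialgebraic statements about $\tnn$ flags transfer from $\RR$ to $\KK$.
The set $\TFl^{\tnn}(\fd,n)$ consists of the valuations of the Pl\"ucker vectors of $\tnn$ flags over $\KK$.
Allowing complex non-leading coefficients, as in \cite{Ola}, gives the same set, because for complete flags both give the non-negative flag Dressian \cite{Bor,BEW}.

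For $\tnn$ matrices over $\KK$ we write $X\approx X'$ if corresponding minors have equal valuations.
We use the same symbol for $\tnn$ flags, whose Pl\"ucker vectors are taken up to scaling.
By the Cauchy--Binet formula, $\approx$ is compatible with products.

A flag over $\KK$ has a \emph{reduction} over $\RR$, obtained by keeping the leading coefficients of the coordinates of minimal valuation.
Reduction commutes with the action of unipotent matrices whose entries have non-negative valuation.

\section{Bruhat polytopes of arbitrary rank}\label{sec:bruhat}

We first express the constituents of a complete $\tnn$ flag in terms of $u$ and $v$.

\begin{lemma}\label{lem:rank}
Let $(M_0,\dots,M_n)$ be the flag matroid of a complete $\tnn$ flag, and write $U_l=U_{M_l}$ and $V_l=V_{M_l}$. Then
\[
D_{M_k}(i,j)=\begin{cases}
\min_{l\ge k}\big(U_l(j)-V_l(i)\big)&\text{if } i\le j,\\
\min_{l\le k}\big(U_l(j)-V_l(i)\big)&\text{if } i\ge j.
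\end{cases}
\]
\end{lemma}

\begin{proof}
The dual flag is also $\tnn$, so by \eqref{eq:dual} we may assume $i\le j$.
Put $q=(i,j]$ and $r_l=r_{M_l}$.
The case $k=n$ is clear.
In general $r_k(q)\le r_{k+1}(q)$ and $r_k(q)\le U_k(j)-V_k(i)$.
It is enough to show that if the first inequality is strict, then the second is an equality.

Take the first $k+1$ rows of a matrix with non-negative top minors representing the flag, and append the column $z=(0,\dots,0,1)^T$.
All maximal minors of the new matrix are non-negative.
Deleting $z$ gives $M_{k+1}$ and contracting $z$ gives $M_k$.
Since $r_k(q)<r_{k+1}(q)$, the column $z$ is a combination of a basis $Q$ of $q$.
Choose $e\in Q$ with non-zero coefficient $c$.

For any basis $Q\cup X$ of $M_{k+1}$, replacing $e$ by $z$ multiplies the corresponding minor by $(-1)^fc$, where $f$ counts the elements of $Q\cup X$ larger than $e$.
Both minors are positive, so $|X\cap(j,n]|$ has the same parity for all bases $X$ of $M_{k+1}/q$.
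By basis exchange it is constant.
So $M_{k+1}/q$ is the direct sum of its restrictions to $[i]$ and $(j,n]$, that is,
\[
r_{k+1}([j])+r_{k+1}((i,n])=r_{k+1}(q)+k+1 .
\]
All three sets span $z$, so their ranks drop by one in $M_k$.
Hence $r_k(q)=r_k([j])+r_k((i,n])-k=U_k(j)-V_k(i)$.
\end{proof}

Now fix positroids $M$ and $N$ of ranks $a<b$, with $M$ a quotient of $N$, and put
\[
X=I(N)\setminus I(M),\qquad Y=J(N)\setminus J(M).
\]
For a set $\mathcal A$ of arrows $s\to e$, let $\mathcal A^+(i,j)$ count those with $s\le i$ and $e>j$.
Let $\mathcal A^-(i,j)$ count those with $s>i$ and $e\le j$.
We regard a bijection $\varphi:Y\to X$ as a set of arrows and define
\[
\Phi_\varphi(i,j)=U_M(j)-V_M(i)-\varphi^+(i,j)=U_N(j)-V_N(i)-\varphi^-(i,j).
\]

Add the elements $y$ of $Y$ to $J(M)$ in increasing order, and at the same time add the elements $\varphi(y)$ to $I(M)$.
Let $V_l$ and $U_l$ be the counting functions of the resulting sets of size $l$.
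The difference $U_l(j)-V_l(i)$ does not increase while $y\le i$, and does not decrease afterwards.
Therefore
\begin{equation}\label{eq:Phi}
\Phi_\varphi(i,j)=\min_{a\le l\le b}\big(U_l(j)-V_l(i)\big).
\end{equation}
In particular $\Phi_\varphi$ is non-increasing in $i$ and non-decreasing in $j$.

\begin{definition}
The bijection $\varphi$ is \emph{admissible} if $\Phi_\varphi\ge\min(D_M,D_N)$, with equality wherever $D_M\ne D_N$.
\end{definition}

We have $D_M\le D_N$ for $i\le j$ and $D_N\le D_M$ for $i\ge j$.
So admissibility means that
\begin{equation}\label{eq:adm}
D_M=\min(D_N,\Phi_\varphi)\ \text{ for } i\le j,\qquad D_N=\min(D_M,\Phi_\varphi)\ \text{ for } i\ge j.
\end{equation}
Passing to $(N^*,M^*)$ replaces $\varphi$ by $\varphi^{-1}$ and transforms $\Phi_\varphi$ as in \eqref{eq:dual}.
It exchanges the two halves of \eqref{eq:adm}, and it preserves the conditions of Theorem~\ref{thm:bruhat}.
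We will therefore argue only for $i\le j$.

\begin{proposition}\label{prop:cells}
Let $\fM=(M_1,\dots,M_s)$ be a flag matroid whose constituents are positroids.
Let $M_0$ and $M_{s+1}$ be the matroids of rank $0$ and $n$.
The cells of $\Fl^{\tnn}(\fd,\RR^n)$ with flag matroid $\fM$ correspond bijectively to the tuples $(\varphi_0,\dots,\varphi_s)$ with $\varphi_p$ admissible for $(M_p,M_{p+1})$.
\end{proposition}

\begin{proof}
Index such a cell by $(u,v)$ as in (T2).
Then $v$ is determined by the sets $J(M_p)$.
The permutation $u$ is equivalent to the bijections $\varphi_p:v(k)\mapsto u(k)$ for $k\in(d_p,d_{p+1}]$.
Lemma~\ref{lem:rank} and \eqref{eq:Phi} give \eqref{eq:adm} for each of them.

Conversely, admissible bijections define $u$ and $v$ in the same way.
Taking $i=j$ in \eqref{eq:adm} gives $U_l\ge V_l$ for all $l$, so $u\le v$.
Let $M'_p$ be the constituent of rank $d_p$ of a flag in $\cR_{u,v}$.
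By Lemma~\ref{lem:rank}, the functions $D_{M'_p}$ satisfy the same recursions \eqref{eq:adm} as the $D_{M_p}$.
They have the same initial values at $p=0$ and $p=s+1$.
So $D_{M_p'}=D_{M_p}$, and hence $M'_p=M_p$.
\end{proof}

It remains to decide when an admissible bijection exists.
Let $\cF$ be the set of forward strands of $M$, and let $\cB$ be the set of backward strands of $N$.
The subscripts $\mathrm s$ and $\ell$ will select the short and the long ones.
Counting starts and ends with the facts in Section~\ref{sec:strands}, we get for $i\le j$
\begin{equation}\label{eq:count}
D_M(i,j)=U_M(j)-V_M(i)-\cF^+(i,j),\qquad \cB^-(i,j)=U_N(j)-V_N(i).
\end{equation}

\begin{lemma}\label{lem:long}
An admissible bijection contains every long strand.
\end{lemma}

\begin{proof}
Suppose $r_M<r_N$ on $(i,j]$, so that $\Phi_\varphi(i,j)=D_M(i,j)$.
We claim that this equality persists when we remove one endpoint of the interval.
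If $r_M<r_N$ on the smaller interval, this holds by definition.
Otherwise $r_N$ has dropped and $r_M$ has not.
Since $\Phi_\varphi$ cannot increase and is at least $D_M$, the claim follows.

Let $s\to e$ be a long forward strand.
Then $s<e$, and $r_M<r_N$ holds on $[s,e]$ and on at least one of $[s+1,e]$ and $[s,e-1]$.
By the claim, $\Phi_\varphi=D_M$ at the four points $(i,j)$ with $i\in\{s-1,s\}$ and $j\in\{e-1,e\}$.
By \eqref{eq:count} we have $\varphi^+=\cF^+$ at these points.
Their alternating sum detects the arrow $s\to e$, so this arrow belongs to $\varphi$.
Backward strands follow by duality.
\end{proof}

Suppose that a bijection $\varphi$ consists of the long strands and a set $\psi$ of further arrows.
For $i\le j$ we have $\cB^+(i,j)=0$, so \eqref{eq:count} gives
\begin{align}
\Phi_\varphi-D_M&=\cF_{\mathrm s}^+-\psi^+,\label{eq:one}\\
\Phi_\varphi&=\cB_{\mathrm s}^--\cF_\ell^--\psi^-.\label{eq:two}
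\end{align}
For $i<j$, the number $\cB^-_{\mathrm s}(i,j)$ counts the short backward strands whose span meets $(i,j]$.
So the first half of condition 2 of Theorem~\ref{thm:bruhat} says that $\cB_{\mathrm s}^-\ge D_M$ for $i\le j$.

\begin{proposition}\label{prop:greedy}
An admissible bijection exists if and only if $(M,N)$ satisfies conditions 1 and 2 of Theorem~\ref{thm:bruhat}.
In that case the long strands, together with the increasing bijection between the unused elements of $Y$ and $X$, form an admissible bijection.
\end{proposition}

\begin{proof}
An element of $Y$ starts one strand in $\cF$ and one in $\cB$.
Every other element starts exactly one strand in $\cF\cup\cB$.
The same holds for $X$ and ends.
So condition 1 says precisely that the long strands form a partial matching from $Y$ to $X$.
It is necessary by Lemma~\ref{lem:long}.
Condition 2 is necessary because \eqref{eq:two} gives $\cB_{\mathrm s}^-\ge\Phi_\varphi\ge D_M$.

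Now assume both conditions, and let $\psi$ be the increasing bijection in the statement.
Fix $i\le j$.
Since $\psi$ is increasing, $\psi^+(i,j)$ and $\psi^-(i,j)$ are not both positive.
We claim that
\begin{equation}\label{eq:key}
\text{if $r_M=r_N$ on all proper subintervals of $(i,j]$, then }\Phi_\varphi(i,j)\ge D_M(i,j).
\end{equation}
If $\psi^+(i,j)=0$, this follows from \eqref{eq:one}.
Otherwise $\psi^-(i,j)=0$.
Also $\cF_\ell^-(i,j)=0$, because every forward strand inside $(i,j]$ is short.
Then \eqref{eq:two} and condition 2 prove \eqref{eq:key}.
In particular admissibility holds wherever $D_M=D_N$.

Suppose instead that $D_M(i,j)<D_N(i,j)$.
Choose a minimal subinterval $(i',j']$ of $(i,j]$ on which $r_M<r_N$.
A forward strand counted by $\cF^+(i',j')$ properly contains this interval, so it is long.
Thus $\cF_{\mathrm s}^+(i',j')=0$, and \eqref{eq:one} and \eqref{eq:key} force $\psi^+(i',j')=0$.
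Both counts can only decrease when the interval grows, so they also vanish at $(i,j)$.
By \eqref{eq:one} we get $\Phi_\varphi(i,j)=D_M(i,j)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:bruhat} and~\ref{thm:cell}]
Every positroid is the matroid of a $\tnn$ point of a Grassmannian.
So by Proposition~\ref{prop:cells}, the pairs $(M_0,M_1)$ and $(M_s,M_{s+1})$ always have admissible bijections.
Theorem~\ref{thm:bruhat} now follows from (T3) and Propositions~\ref{prop:cells} and~\ref{prop:greedy}.

By Lemma~\ref{lem:long}, two admissible bijections differ only in $\psi$.
Among the bijections between two given sets, the increasing one minimizes $\psi^+(i,j)$ for all $i$ and $j$ at once.
If $y$ is the $k$-th smallest element of $Y$, then $U_{a+k}(j)=U_M(j)+k-\varphi^+(y,j)$.
So the bijections of Proposition~\ref{prop:greedy} give a permutation $u$ that is below all other possible ones in the Bruhat order.
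By (T2), its cell contains the others in its closure.
The stratum therefore lies between an open ball and its closed ball, and so it is contractible.
\end{proof}

\begin{example}\label{ex:hollow}
In rank $(1,n-1)$, label an element $*$ if it is a basis of both $M$ and $N^*$.
Label it $-$ if it is a basis only of $M$, label it $+$ if it is a basis only of $N^*$, and label it $0$ otherwise.
Assume that $*$ occurs.
The short forward strands are the loops of $M$ and the strands between adjacent non-loops, and dually for the backward ones.
Only the elements labeled $*$ can violate the conditions, and they satisfy them if they have a neighbor labeled $*$.
For an isolated $*$, condition 2 forces the pattern $+*-$ or $-*+$, and condition 1 excludes both.
This is \cite[Theorem 6.4]{Ola}.
\end{example}

\begin{example}\label{ex:24}
Let $M$ and $N^*$ have rank two on $[6]$, with parallel classes $12|3|4|56$ and $12|34|56$ respectively.
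Then $(M,N)$ is a flag matroid of rank $(2,4)$.
The backward strands of $N$ are $2\to1$, $4\to3$, $6\to5$ and $5\to2$, and the last one is long.
The interval $\{3,4\}$ has rank two in $M$ but meets only one short backward strand.
So the polytope is not a Bruhat polytope.

On the other hand, the non-zero terms of an incidence relation are indexed by the elements outside one class of $M$ and one class of $N^*$.
In each case no non-zero term is isolated among the terms of the relation.
So the inequalities of \cite[Conjecture 1.5]{Ola} hold.
\end{example}

\section{Division of Bruhat intervals}\label{sec:division}

For $v\in\Sym_m$ and $0\le k,j\le m$, let $\rho_v(k,j)=|v[j]\setminus[k]|$.
Then $u\le v$ if and only if $\rho_u\le\rho_v$.

\begin{lemma}\label{lem:demazure}
Let $\fL\in\cR_{u,v'}$, and let $g$ be a $\tnn$ unipotent matrix whose flag lies in $\cR_{\id,\omega}$.
Then $\fL g\in\cR_{u,v}$, where $v=v'\star\omega$ is given by
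\[
\rho_v(i,j)=\min_k\big(\rho_{v'}(k,j)+\rho_\omega(i,k)\big).
\]
\end{lemma}

\begin{proof}
Since there is no cancellation, the bridge $y_l(c)$ keeps all bases and adds those obtained by replacing $l$ with $l+1$.
So it fixes the smallest bases.
On the largest bases, it replaces $\rho(l,j)$ by $\min(\rho(l-1,j),\rho(l+1,j)+1)$ and changes nothing else.
This operation is min-plus linear, and it acts in the same way on $\rho_v$ and on $\rho_\omega$.
The formula holds for $g=1$, so it holds for every product of bridges.
\end{proof}

Call a triple $(u,v,\omega)$ with $u\le v$ \emph{solvable} if $v=v'\star\omega$ for some $v'\ge u$.

\begin{theorem}\label{thm:division}
It is NP-hard to decide whether a triple $(u,v,\omega)$ is solvable.
\end{theorem}

\begin{proof}
\emph{Reformulation.}
Put $w_k=m+1-\omega(k)$ and $x_k=m+1-v'^{-1}(k)$, and consider the sequence of points $(w_k,x_k)$.
For a \emph{query} $z=(i,j)$, give a point the sign $+1$ if it is at most $z$ in both coordinates.
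Give it the sign $-1$ if it exceeds $z$ in both coordinates, and $0$ otherwise.
The \emph{height} $h_x(k,z)$ of the \emph{cut} $k\in\{0,\dots,m\}$ is the sum of the first $k$ signs.
Let $Y_x(z)=\min_k h_x(k,z)$.
A direct count gives
\[
\rho_{v'}(k,j)+\rho_\omega(i,k)=j+h_x\big(k,(m-i,m-j)\big).
\]
We will construct $w$ and two permutations $x^1$ and $x^2$, and ask for an $x$ with
\begin{equation}\label{eq:problem}
h_x\ge h_{x^1}\qquad\text{and}\qquad Y_x=Y_{x^2}.
\end{equation}
This is the solvability of $(u,v,\omega)$, where $u$ corresponds to $x^1$, and $v=v^2\star\omega$ with $v^2$ corresponding to $x^2$.
If $u\not\le v$, there is no solution because $v'\le v'\star\omega$, and we output a fixed unsolvable triple.

\emph{Construction.}
We reduce from satisfiability of formulas in which each clause is either \emph{positive} or \emph{negative}, meaning that all its literals have that sign.
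This problem is NP-complete \cite{Gold}.

A \emph{box} is a chain of points that increases in both coordinates.
We place the following boxes in the plane, each with smaller first coordinates and larger second coordinates than all previous ones:
\begin{enumerate}[1.]
\item a single point $A$ for each variable;
\item a box $P_1<\dots<P_s<Q_1<\dots<Q_s$ for each positive clause with $s$ variables, where $P_l$ and $Q_l$ are attached to its $l$-th variable;
\item a box $B<R<S<T<T'$ for each variable;
\item a box as in 2 for each negative clause;
\item a single point $C$ for each variable.
\end{enumerate}
Add two \emph{top guards} that exceed all these points in both coordinates, and two \emph{bottom guards} that lie below all of them in both coordinates.

We list the points as follows.
Begin with a top guard and a bottom guard.
Then, for each variable in order, write
\[
(\text{the attached points }Q),\ T',\ T,\ S,\ A,\ B,\ C,\ R,\ (\text{the attached points }P).
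\]
Finish with a top guard and a bottom guard.
Replacing the coordinates by their ranks gives permutations $w$ and $x^0$.

Let $a<b<c$ be the second coordinates of the \emph{triple} $A,B,C$ of a variable.
The cuts after $A$ and after $B$ are its first and second \emph{inner cuts}.
For any $x$, the difference $\Delta_x(k,j)=h_x(k,(i,j))-h_{x^0}(k,(i,j))$ does not depend on $i$.
Rearranging $a,b,c$ within the triple makes $\Delta_x=-1$ at the following cuts and values of $j$, and changes nothing else:
\[
\begin{array}{c|c|c|c}
&\text{arrangement}&\text{first inner cut}&\text{second inner cut}\\\hline
\text{true}&(b,a,c)&a\le j<b&\text{none}\\
\text{false}&(a,c,b)&\text{none}&b\le j<c\\
x^1&(c,a,b)&a\le j<c&b\le j<c\\
x^2&(b,c,a)&a\le j<b&a\le j<c
\end{array}
\]
We define $x^1$ and $x^2$ by using the indicated arrangement in every triple.

A \emph{clause query} is a query for which, in $x^0$, all the points $P_l$ of some clause have sign $+1$ and all its points $Q_l$ have sign $-1$.
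At such a query $h_{x^0}\ge-1$.
The inner cuts have height $-1$ for the variables of the clause, and height $0$ for the other variables.
So $Y_{x^2}=-2$ there.

\emph{Claim: $Y_{x^2}(z)=Y_{x^0}(z)$ for every other query $z=(i,j)$.}

Only inner cuts are lowered, and only by one.
We may assume that $a\le j<c$ for some variable, since otherwise nothing changes.
If $i$ is less than all non-guard first coordinates, the signs in each triple are at most $0$ for both permutations.
Then no inner cut is lower than the cut after its triple.
The case where $i$ is at least all of these coordinates is symmetric.

In the remaining cases the top guards have sign $-1$ and the bottom guards have sign $+1$.
Hence $Y_{x^0}(z)\le\min(0,e)-1$, where $e$ is the height of the last cut.
So an inner cut with $h_{x^0}\ge\min(0,e)$ does not affect the minimum.
This holds for all inner cuts if the non-guard signs of $x^0$ are all non-negative or all non-positive.
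Otherwise both signs occur.
Then they occur in a single box, and all other boxes have sign $0$.

Suppose that this is the box of a variable.
The inner cuts of the other variables have height $0$ or $e$.
The point $B$ has sign $+1$, so in $x^2$ the triple of this variable has signs $0,0,+1$.
Its inner cuts thus have the height of the cut before $A$, which is unchanged.

Suppose that it is the box of a clause.
The signs $\sigma$ are non-increasing along the box, and so are the sums $e_l=\sigma(Q_l)+\sigma(P_l)$.
Therefore every partial sum $E_l=e_1+\dots+e_l$ is at least $\min(0,e)$.
A triple outside the clause has height $E_l$ for some $l\ge0$.
The $l$-th triple of the clause has height $E_{l-1}+\sigma(Q_l)=E_l-\sigma(P_l)$.
This is at least $\min(0,e)$ unless $\sigma(Q_l)=-1$ and $\sigma(P_l)=+1$.
In that case $e_l=0$ and the height is $E_l-1$.
This is at least $0$ if $e_1>0$, and at least $e$ if $e_s<0$.
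If $e_1=e_s=0$, then $z$ is a clause query.
The claim follows.

\emph{A satisfying assignment gives a solution.}
Arrange each triple as true or false accordingly, and call the result $x$.
The table gives $h_x\ge h_{x^1}$ and $h_{x^2}\le h_x\le h_{x^0}$.
By the claim, $Y_x=Y_{x^2}$ away from clause queries.
At a clause query, a variable satisfying the clause has an inner cut of height $-2$.
So $x$ solves \eqref{eq:problem}.

\emph{A solution gives a satisfying assignment.}
Let $x$ solve \eqref{eq:problem} and put $\Delta=\Delta_x$.
Then $\Delta\ge-1$, and $\Delta\ge0$ except at the places listed for $x^1$.
At a clause query $(i,j)$ we have $Y_x=-2$.
So $\Delta(k,j)=-1$ at an inner cut $k$ of some variable of the clause.
Say that this variable \emph{serves} the clause.
It is enough to show that no variable serves both a positive and a negative clause.

Suppose that one does, at second coordinates $j_1<b$ and $j_2\ge b$ respectively.
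Let $k$ be the position of its point $A$, so that its inner cuts are $k$ and $k+1$.
We have $\Delta(k+1,j_1)\ge0$, so $\Delta(k,j_1)=-1$, and this forces $x_{k+1}\le j_1$.
It follows that $\Delta(k,j_2)=\Delta(k+1,j_2)$, so both equal $-1$.
Since $\Delta(k-1,j_2)\ge0$, we get $x_k>j_2$.
Let $j<j_2$ be the second coordinate of $S$ in $x^0$.
Then
\[
\Delta(k,j)=\Delta(k-1,j)-1.
\]

Consider the query $(i,j)$, where $i$ is the first coordinate of $R$.
In $x^0$ the points $T',T,S,A,B,C,R$ have signs $-1,-1,0,0,1,0,1$.
So the cut $k$ has height $-2$, and $Y_x=Y_{x^0}=-2$ by the claim.
Thus $\Delta(k,j)\ge0$ and $\Delta(k-1,j)\ge1$.
Since $x^0_{k-1}\le j$, we also have $\Delta(k-2,j)\ge1$.

Finally consider the query $S$.
Now the signs are $-1,-1,1,0,1,0,1$.
Again $Y_x=Y_{x^0}=-2$, and $h_{x^0}=-2$ only at the cut $k-2$.
The only inner cut with negative $h_{x^0}$ is $k$, where the height is $-1$.
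Since $\Delta(k-2,j)\ge1$ and $\Delta(k,j)\ge0$, we get $h_x\ge-1$ at every cut.
This is a contradiction.
\end{proof}

\section{Total non-negativity for valuated flags}\label{sec:valuated}

We first describe the $\tnn$ flags that end in a given positive subspace.

\begin{lemma}\label{lem:band}
Let $L\subset\KK^n$ be a subspace of dimension $b$ with positive Pl\"ucker coordinates.
It is the row span of a unique matrix $B$ whose $s$-th row is supported on $[s,s+n-b]$ and has a $1$ in column $s$.
This matrix is $\tnn$.
A flag $L'\subset L$ is $\tnn$ if and only if $L'$ is the row span of $CB$ for some $C$ with non-negative maximal minors.
\end{lemma}

\begin{proof}
We may work over $\RR$.
Since all Pl\"ucker coordinates are non-zero, each row of $B$ is unique and depends continuously on $L$.
The longest permutation has a reduced word consisting of reduced words for the longest elements of $\Sym_b$ and $\Sym_{n-b}$, followed by the strings $(s,s+1,\dots,s+n-b-1)$ for $s=b,b-1,\dots,1$.
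By (T4), the totally positive unipotent matrices are the products $(X\oplus X')W$.
Here $X$ and $X'$ are totally positive unipotent, and $W$ is a product of bridges along these strings.

The $s$-th row of $W$ is supported on $[s,s+n-b]$ for $s\le b$.
So these rows form the matrix $B$ of the $b$-th space of the flag, and the smaller spaces are spanned by the initial rows of $XB$.
Every positive subspace occurs in such a flag.
This proves the lemma for totally positive flags, and the general case follows by taking limits.
\end{proof}

Let $y(c)$ be the product of the bridges $y_l(c)$ along a fixed reduced word of $w_0$, of the size given by the context.
Its minor with rows $J$ and columns $I$ is a positive multiple of $c^{\sum I-\sum J}$ if $J\le I$ in the Gale order, and is zero otherwise.

Fix a triple $(u,v,\omega)$ in $\Sym_m$ with $u\le v$.
Choose a rational flag $\fL^*\in\cR_{u,v}$ and a rational $\tnn$ unipotent matrix $g$ with flag in $\cR_{\id,\omega}$, by setting all parameters equal to $1$.
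The flag $\fL^*y(t)^Ty(t)$ has positive Pl\"ucker coordinates and reduction $\fL^*$.
Let $P_0$ be its unipotent matrix, and put
\[
G=g\,y(t),\qquad P=y(1)^TP_0 .
\]
The matrix $P$ has the same flag as $P_0$, and all its minors are positive.

\begin{proposition}\label{prop:matrix}
\begin{enumerate}[1.]
\item If $(u,v,\omega)$ is solvable, then $AG\approx P$ for some $\tnn$ matrix $A$.
\item Let $G'$ be a $\tnn$ unipotent matrix whose entries have non-negative valuation and whose flag has its reduction in $\cR_{\id,\omega}$.
If $AG'\approx P$ for some $\tnn$ matrix $A$, then $(u,v,\omega)$ is solvable.
\end{enumerate}
\end{proposition}

\begin{proof}
For part 1, let $v'$ be a solution and take a real flag $\fL\in\cR_{u,v'}$.
By Lemma~\ref{lem:demazure} and (T1), we have $\fL g\approx\fL^*$.
The matrices $y_l(c)^T$ and $y_{l'}(c')$ commute for $l\neq l'$.
For $l=l'$, they can be exchanged at the cost of dividing $c$ and $c'$ by $1+cc'$ and inserting a diagonal matrix with entries $(1+cc')^{\pm1}$ and $1$.
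When $cc'$ has positive valuation, these factors have valuation zero.
Hence $y(t)^Tg\approx g\,y(t)^T$.

Let $A_0$ be the unipotent matrix of the flag $\fL y(t)^T$, which is $\tnn$ by (T4).
The flag of $A_0G$ is
\[
\fL\,y(t)^Tg\,y(t)\approx\fL\,g\,y(t)^Ty(t)\approx\fL^*y(t)^Ty(t).
\]
So $A_0G$ and $P_0$ are totally positive unipotent matrices whose top minors have equal valuations.
By (T4) we get $A_0G\approx P_0$, and we take $A=y(1)^TA_0$.

For part 2, let $\fL\in\cR_{u',v'}$ be the reduction of the flag of $A$, and let $g'$ be the reduction of $G'$.
Then $\fL g'$ has the same flag matroid as $\fL^*$.
Lemma~\ref{lem:demazure} gives $u'=u$ and $v'\star\omega=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For an $m\times m$ matrix $X$, let $\widehat X$ be obtained by appending the columns $e_m,-e_{m-1},\dots,(-1)^{m-1}e_1$.
The maximal minors of $\widehat X$ are the minors of $X$, including the empty minor $1$.

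Let $\kappa\ge0$ be an integer such that all minors of $P$ have valuation in $[-\kappa,\kappa]$.
Put $\Lambda=2\kappa+1$ and $\Theta=2\kappa+4m^2\Lambda+1$.
Define two $2m\times2m$ matrices and their concatenation by
\[
\Gamma=(G\oplus1)\,y(t^\Lambda),\qquad
W=\operatorname{diag}(t^{-\Theta},t^{-2\Theta},\dots,t^{-2m\Theta})\,y(1)^T,\qquad B=(\Gamma\mid W),
\]
where $1$ is the identity matrix of size $m$.
The $s$-th row of $B$ is supported on $[s,s+2m]$ and has a $1$ in column $s$.
Our instance is the flag $L'\subset L$, where $L$ is the row span of $B$ and $L'$ is the row span of $\widehat{PG^{-1}}B$.
All degrees and coefficients involved have polynomial size.

\emph{The Pl\"ucker coordinates.}
Let $C$ be either the identity matrix of size $2m$, or $\widehat X$ where $XG$ is $\tnn$ and $XG\approx P$.
Consider the maximal minor of $CB$ that uses the columns $I$ of $\Gamma$ and the columns $I'$ of $W$, with $|I'|=s$.
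It equals
\[
\sum_{|R|=s}\det\big((C\Gamma)_I\mid C_R\big)\,t^{-\Theta\sum R}\,\big(y(1)^T\big)_{R,I'} .
\]
The matrices $\Gamma$ and $G^{-1}$ have entries of non-negative valuation.
So all the determinants in this sum have valuation at least $-\kappa$.

Let $R_s$ consist of the last $s$ elements of $[2m]$.
The minor $(y(1)^T)_{R_s,I'}$ is positive.
If $C$ is the identity, the determinant for $R=R_s$ is a top minor of $\Gamma$.
If $C=\widehat X$, then $s\le m$ and that determinant is
\[
\sum_{J\subseteq[2m-s]}(\widehat{XG})_{J\cup R_s}\;y(t^\Lambda)_{J,I}.
\]
In both cases it is positive and has valuation at most $\kappa+4m^2\Lambda$.
By the choice of $\Theta$, the term $R=R_s$ dominates all others.

Thus $L$ and $L'$ have positive Pl\"ucker coordinates.
Moreover, $\widehat XB$ has the same valuated matroid as $L'$ for every $X$ as above.
Let $\fvm$ be the valuated flag matroid of $L'\subset L$.
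We show that $\fvm\in\TFl^{\tnn}(m,2m;4m)$ if and only if $(u,v,\omega)$ is solvable.
By Theorem~\ref{thm:division} this completes the proof.

\emph{Suppose the triple is solvable.}
Take $A$ from Proposition~\ref{prop:matrix}.
By Lemma~\ref{lem:band}, the row spans of $\widehat AB$ and $B$ form a $\tnn$ flag.
We have just seen that this flag realizes $\fvm$.

\emph{Suppose $\fvm$ is realized by a $\tnn$ flag.}
By Lemma~\ref{lem:band}, this flag is spanned by $CB'$ and $B'$, where $C$ has non-negative maximal minors and $B'$ is the $\tnn$ band matrix.
Let $\Gamma'$ consist of the first $2m$ columns of $B'$.

The first $s$ rows of $B'$ vanish on the set $Z$ of the last $2m-s$ columns.
So the top minor of $\Gamma'$ on $s$ columns $I$ is the ratio of the Pl\"ucker coordinates of $B'$ at $I\cup Z$ and at $[s]\cup Z$.
The same holds for $\Gamma$ and $B$.
Hence the top minors of $\Gamma'$ and $\Gamma$ have equal valuations.
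This includes the entries, since each entry of a unipotent matrix on or above the diagonal is a top minor.

Let $G'$ be the upper left $m\times m$ block of $\Gamma'$.
Since $\Gamma$ reduces to $g\oplus1$, the matrix $G'$ satisfies the hypotheses of part 2 of Proposition~\ref{prop:matrix}.
Moreover $\Gamma'=(G'\oplus1)H$, where the entries of $H-1$ have valuation at least $\Lambda$.

After rescaling $C$, the maximal minors of $C\Gamma'$ have the same valuations as those of $\widehat{PG^{-1}}\,\Gamma=\widehat P\,y(t^\Lambda)$.
Since $\Lambda>2\kappa$, the factors $y(t^\Lambda)$ and $H$ do not change these valuations.
So the maximal minors of $C(G'\oplus1)$ have the same valuations as those of $\widehat P$.
In particular the last $m$ columns of $C$ have a positive determinant of valuation zero.
After row operations we may therefore write $C=\widehat A$ with $A$ a $\tnn$ matrix.
Then $AG'\approx P$, and the triple is solvable by Proposition~\ref{prop:matrix}.
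\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cert}]
If the failure of (a) always had a certificate, the NP-hard problem of Theorem~\ref{thm:hard} would lie in coNP.
This would imply $\mathrm{NP}=\mathrm{coNP}$.

If (b) fails, then by (T3) some maximal cell of the subdivision is not a Bruhat polytope.
This cell is selected by a vector $\xi\in\RR^n$, which is unique up to adding a constant.
Each edge of the cell has a direction $e_i-e_j$ and equates $\xi_i-\xi_j$ with a difference of two tropical Pl\"ucker coordinates.
So $\xi$ can be taken to be an integer vector with polynomially bounded entries.
The flag matroid of the cell is realized by the reduction of the flag after its columns are rescaled by the corresponding powers of $t$.
Its constituents are positroids, and the conditions of Theorem~\ref{thm:bruhat} involve only ranks of intervals.
They can thus be checked in polynomial time, and $\xi$ is a certificate.
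\end{proof}

Our reduction uses ranks that grow with the input, and our proof of Theorem~\ref{thm:cell} relies on decorated permutations.
This leaves two natural questions.

\begin{question}
Can membership in $\TFl^{\tnn}(a,n-c;n)$ be decided in polynomial time when $a$ and $c$ are fixed? For $a=c=1$ this follows from \cite{Ola}.
\end{question}

\begin{question}
Does Theorem~\ref{thm:cell} hold for the totally non-negative part of every generalized flag variety $G/P$?
\end{question}

\end{document}
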